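\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{subsection}
\newtheorem{thm}{Theorem}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\Qpb}{\overline{\mathbb Q}_p}
\newcommand{\cO}{\mathcal O}
\newcommand{\p}{\mathfrak p}
\newcommand{\bX}{\mathbf X}
\newcommand{\bn}{\mathbf n}
\newcommand{\D}{\mathsf D}
\newcommand{\om}{\underline\omega}
\newcommand{\kb}{\underline k}
\newcommand{\sT}{\mathscr T}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Iw}{\mathrm{Iw}}
\newcommand{\tor}{\mathrm{tor}}
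\newcommand{\pr}{\mathrm{pr}}
\newcommand{\val}{\mathrm{val}_p}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Limits of traces and classicality]{$p$-adic limits of traces and classicality of overconvergent Hilbert modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Tian and Xiao that cuspidal overconvergent Hilbert eigenforms of small slope are classical, for $p$ unramified and with the full slope bound conjectured by Breuil. The trace of a Hecke operator on overconvergent forms is a $p$-adic limit of traces on classical forms, so it can be read off from the Eichler--Selberg trace formula. Weyl's character formula then expresses the classical forms as an alternating sum of spaces of overconvergent forms, and only one term of this sum has small slopes. The proof applies to generalized eigenvectors of the $U_\p$-operators, at any tame level.
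\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Coleman \cite{coleman} showed by a cohomological argument that slope less than $k-1$ forces an overconvergent elliptic eigenform of weight $k$ to be classical. Kassaei \cite{kassaei}, building on Buzzard \cite{buzzard}, found a second proof by analytic continuation. That method was carried over to Hilbert modular forms by Sasaki \cite{sasaki}, Tian \cite{tian}, Pilloni--Stroh \cite{ps} and Bijakowski \cite{bij}. In general it covers fewer slopes than Breuil \cite{breuil} conjectured. Tian and Xiao \cite{TX} reached Breuil's bound, and the purpose of this paper is to give a much shorter proof of their theorem.

Let $F$ be a totally real field of degree $g\geq 2$, and $p$ a prime unramified in $F$. We identify $\C$ with $\Qpb$. The set $\Sigma_\infty$ of real places of $F$ is then partitioned into subsets $\Sigma_{\infty/\p}$, indexed by the primes $\p\mid p$. For a multiweight $\kappa=(\kb,w)$, normalized as in \cite{TX}, put
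\[
m_\p(\kappa)=\sum_{\tau\in\Sigma_{\infty/\p}}\frac{w-k_\tau}{2}.
\]
Let $K=K^pK_p$ be an open subgroup of $\GL_2(\widehat\cO_F)$ with $K_p=\GL_2(\cO_F\otimes\Z_p)$, and let $\Iw_p=\prod_\p\Iw_\p\subset K_p$ be the upper triangular Iwahori subgroup.

\begin{thm}[Subsection \ref{S:proof1}]\label{T:main}
Suppose that $k_\tau\geq2$ for all $\tau$. Let $f$ be a cuspidal overconvergent Hilbert modular form of multiweight $\kappa$ and level $K$. Assume that, for every $\p\mid p$, it is a generalized eigenvector of $U_\p$ with an eigenvalue $\lambda_\p$ such that
\[
\val(\lambda_\p)<m_\p(\kappa)+\min_{\tau\in\Sigma_{\infty/\p}}(k_\tau-1).
\]
Then $f$ is a classical cusp form of level $K^p\Iw_p$.
\end{thm}

Theorem 1 of \cite{TX} is the case where $K=K_1(\mathfrak N)$ and $f$ is an eigenform for all Hecke operators. Generalized eigenvectors are treated there when $p$ is inert, or under a conjecture on partial Frobenius operators. The proof in \cite{TX} computes the rigid cohomology of the ordinary locus through the Goren--Oort strata and quaternionic Shimura varieties. It then improves the slope bound by means of eigencurves and crystalline periods of Galois representations. Johansson \cite{joh1} independently developed a cohomological argument, with a weaker bound. The full bound for cusp forms also follows from the higher Coleman theory of Boxer and Pilloni \cite{BP}, which covers far more general Shimura varieties. It rests on the Hodge--Tate period map and cohomology with supports, and it too reaches the sharp bound by $p$-adic interpolation.

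None of these tools is used below. Beyond the construction of overconvergent forms and their Hecke operators, we need Serre's theory of compact operators and the Selberg trace formula for $\GL_2$. The latter enters only as a statement about complex automorphic forms.

\medskip
Here is the argument when $p$ is inert. Since $g\geq 2$, the trace formula for $U_p^n$, $n\geq1$, has only elliptic terms. Up to a correction in parallel weight two, it reads
\[
\Tr\big(U_p^n\mid S_\kappa(K^p\Iw_p)\big)=\sum_\gamma\nu(\gamma)\prod_\tau(u_\tau v_\tau)^{\frac{w-k_\tau}2}\,\frac{u_\tau^{k_\tau-1}-v_\tau^{k_\tau-1}}{u_\tau-v_\tau}.
\]
The sum is finite, the $\nu(\gamma)$ are integers independent of $\kappa$, and the eigenvalues $u_\tau,v_\tau$ of $\tau(\gamma)$ have valuations $0$ and $n$. The first step is to show that the trace on the space $S^\dagger_\kappa$ of overconvergent cusp forms is the limit of the classical traces in weight $\kappa+t$, as $t$ becomes large and divisible. This holds for every multiweight, and comes from dividing by powers of a lifted Hasse invariant. In the limit, the terms $v_\tau^{k_\tau-1}$ disappear from the formula.

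The second step is to expand the product above into $2^g$ terms. Each of them is the term of an overconvergent trace. For $J\subseteq\Sigma_\infty$, let $\kappa^J$ be obtained from $\kappa$ by changing $k_\tau$ to $2-k_\tau$ for $\tau\in J$. Let $\sT$ be the algebra generated by the tame Hecke algebra and the $U_\p$. Write $M[\mu]$ for the generalized $\mu$-eigenspace of $U_p=\prod_\p U_\p$ on a $\sT$-module $M$, taken over $\Qpb$. For any unramified $p$ we obtain the following.

\begin{thm}[Subsection \ref{S:proof2}]\label{T:identity}
Suppose that $k_\tau\geq 2$ for all $\tau$, and that $K^p$ is sufficiently small. For every $\mu\in\Qpb^\times$, the identity
\[
\sum_{J\subseteq\Sigma_\infty}(-1)^{\#J}\big[S^\dagger_{\kappa^J}[\mu]\big]
=\big[S_\kappa(K^p\Iw_p)[\mu]\big]+(-1)^g\big[B_\kappa[\mu]\big]
\]
holds in the Grothendieck group of finite-dimensional $\sT$-modules. Here $B_\kappa$ is zero unless $\kb=(2,\dots,2)$, in which case it is the sum of one-dimensional automorphic representations defined in Subsection \ref{S:automorphic}.
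\end{thm}

The overconvergent trace formula also shows that the $U_\p$-slopes on $S^\dagger_{\kappa^J}$ are at least $m_\p(\kappa^J)$. Hence only $J=\emptyset$ contributes in small slope, and Theorem \ref{T:main} follows by comparing dimensions.

Theorem \ref{T:identity} is the counterpart of the equality between the outer terms in \cite[Theorems 2 and 3]{TX}. It needs no conjecture, and it involves $U_\p$ rather than $U_\p^2$. The arXiv text of \cite{TX} states that equality without $B_\kappa$, so the two statements differ in parallel weight two. The slopes of $B_\kappa$ are too large for this to affect classicality. We do not treat the further criterion of \cite{TX}, in terms of theta operators, for forms beyond the slope bound.

Several of the ideas come from earlier work. For elliptic modular forms, the $p$-adic limit of the Eichler--Selberg formula is due to Koike \cite{koike}. Bergdall and Pollack \cite[\S2]{bergdall} explain how to deduce Koike's formula from Coleman's theorem and $p$-adic families; we prove its Hilbert analogue directly and argue in the opposite direction. The expansions of Lemma \ref{L:katz} are those of Katz \cite{katz}. The deduction of classicality from an alternating sum over $J$ follows \cite{coleman} and \cite[\S7]{TX}. Urban \cite{urban} uses limits of trace formulas and such alternating sums for overconvergent cohomology of arithmetic groups. The closest proof of a classicality theorem is that of Johansson \cite{joh2} for Harris--Taylor Shimura varieties. It also rests on a comparison of trace formulas, but passes through the rigid and \'etale cohomology of Igusa varieties.

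\subsection*{Structure of the paper}
Section \ref{Sec:prelim} fixes conventions on Hilbert modular forms. Section \ref{Sec:oc} expresses overconvergent traces as limits of classical ones. Section \ref{Sec:selberg} puts the Selberg trace formula into the form we need. Section \ref{Sec:class} combines the two.

\subsection*{Notation}
We normalize $\val(p)=1$ and $|p|=p^{-1}$, and put $d_\p=[F_\p:\Q_p]$. The idele norm is $|\cdot|_F$. We let $L\subset\Qpb$ be a finite extension of $\Q_p$ containing every $\tau(F)$, with ring of integers $\cO$, and we enlarge it whenever convenient.

A \emph{multiweight} is a pair $\kappa=(\kb,w)\in\Z^{\Sigma_\infty}\times\Z$ with all $k_\tau\equiv w\pmod 2$. For $t\in\Z$, the multiweight $\kappa+t$ is obtained by adding $t$ to $w$ and to each $k_\tau$.

We put $I=K^p\Iw_p$ and $\Lambda=F^\times\cap K=F^\times\cap I$. The letter $h$ denotes a tame double coset $K^pxK^p$, its characteristic function, or the associated operator. For a tuple $\bn=(n_\p)_{\p\mid p}$ of \emph{positive} integers, we write $U^\bn=\prod_\p U_\p^{n_\p}$ and $T^\bn=\prod_\p T_\p^{n_\p}$. The $U_\p$ are central in $\sT$, and the operators $hU^\bn$ span the ideal $U_p\sT$.

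\section{Preliminaries on Hilbert Modular Forms}\label{Sec:prelim}

This section recalls standard material, for which we refer to \cite{rap,chai,KL}.

\subsection{Hilbert modular varieties}\label{S:HMV}
We call $K^p$ \emph{sufficiently small} if $K$ lies in the principal congruence subgroup of some level $N\geq3$ prime to $p$, and every totally positive unit in $\det K$ lies in $\Lambda^2$. Any $K^p$ has a sufficiently small open normal subgroup. Indeed, once the first condition holds, Chevalley's theorem on units \cite{chevalley} gives the second after imposing a prime-to-$p$ congruence condition on the determinant. We assume that $K^p$ is sufficiently small until the last paragraph of the paper. The elements of $\Lambda$ then have norm $1$.

The Hilbert modular variety of level $K$ has a smooth model $\bX$ over $\cO$. Its components are components of fine moduli schemes of polarized abelian schemes with $\cO_F$-action and level structure. Let $\bX^\tor$ be a smooth toroidal compactification, with boundary $\D$, and let $\rho\colon\bX^\tor\to\bX^*$ be the map to the minimal compactification. Let $\om=\bigoplus_\tau\om_\tau$ and $\mathcal H^1=\bigoplus_\tau\mathcal H^1_\tau$ be the canonical extensions of the Hodge bundle and of the relative de Rham cohomology. Put
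\[
\om^\kappa=\bigotimes_\tau(\wedge^2\mathcal H^1_\tau)^{\frac{w-k_\tau}2-1}\otimes\om_\tau^{k_\tau},
\qquad S_\kappa(K,\cO)=H^0(\bX^\tor,\om^\kappa(-\D)).
\]
Thus $\om^{\kappa+t}=\om^\kappa\otimes(\det\om)^t$. We write $S_\kappa(K)$ and $S_\kappa(I)$ for the classical cusp forms with coefficients in $L$, or in $\Qpb=\C$ according to the context.

The ordinary locus is dense in the special fiber. It is the non-vanishing locus of the Hasse invariant, a section of $(\det\om)^{p-1}$ modulo $p$. A power of $\det\om$ descends to an ample line bundle on $\bX^*$. We may therefore fix a positive multiple $e$ of $p-1$ with two properties: $(\det\om)^e$ descends to a very ample line bundle $\mathcal L$, and the $\frac e{p-1}$-th power of the Hasse invariant lifts to a section $E\in H^0(\bX^*,\mathcal L)$.

\subsection{Hecke operators at ordinary points}\label{S:hecke}
An \emph{ordinary point} is a $\overline\Z_p$-point of $\bX$ with ordinary reduction. We denote it by its abelian scheme $A$. The integral structure gives a norm on the fiber of $\om^\kappa$ at $A$, and $|E(A)|=1$. The multiplicative part $C_\p$ of $A[\p]$ is the \emph{canonical subgroup}. The other $\cO_F$-stable finite flat subgroups of $A[\p]$ of order $p^{d_\p}$ are \'etale.

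Each of the operators $R=h,\ T_\p,\ U_\p$ is given at an ordinary point by a finite sum
\begin{equation}\label{E:hecke}
(Rf)(A)=\sum_{\varphi\colon A\to A'}\varphi^*f(A'),
\end{equation}
in which the $A'$ are ordinary points and the index set does not depend on the weight. For $h$, the $\varphi$ are prime-to-$p$ quasi-isogenies. For $T_\p$, they are the quotients by all $\cO_F$-stable finite flat subgroups of $A[\p]$ of order $p^{d_\p}$. For $U_\p$, which acts on overconvergent forms, the quotient by $C_\p$ is left out. No normalizing factor occurs, because it is built into $\om^\kappa$.

\subsection{Automorphic representations}\label{S:automorphic}
Suppose that all $k_\tau\geq2$. Let $\mathcal D_k$ be the discrete series of $\GL_2(\R)$ of weight $k$ and central character $\sgn^k$. For $K'=K$ or $I$, we have
\begin{equation}\label{E:decomp}
S_\kappa(K')=\bigoplus_\pi(\pi^\infty)^{K'},
\end{equation}
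where $\pi$ runs over the cuspidal representations of $\GL_2(\A_F)$ with $\pi_\tau=\mathcal D_{k_\tau}\otimes|\det|^{(w-2)/2}$ for all $\tau$. The operator $T_\p$ is the $\GL_2(\cO_{F_\p})$-double coset of $\diag(1,p^{-1})$, and $U_\p^n$ is the $\Iw_\p$-double coset of $\diag(1,p^{-n})$. The central element $p^{-1}\in F_\p^\times$ acts on $\pi_\p$ by a scalar $s_\p$ of valuation $d_\p(w-2)$. If $\pi_\p^{\Iw_\p}\neq0$, there are two possibilities.
\begin{itemize}
\item[(i)] $\pi_\p$ is an unramified principal series. Then $\pi_\p^{\Iw_\p}$ has dimension two, and the eigenvalues $\alpha,\beta$ of $U_\p$ satisfy $\alpha\beta=p^{d_\p}s_\p$. The operator $T_\p$ acts on the spherical line by $\alpha+\beta$.
\item[(ii)] $\pi_\p$ is an unramified twist of the Steinberg representation. Then it has no spherical vector, and $U_\p$ acts on the line $\pi_\p^{\Iw_\p}$ by a square root $\alpha$ of $s_\p$.
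\end{itemize}

If $\kb=(2,\dots,2)$, let $B_\kappa$ be the direct sum of the characters $(\chi|\cdot|_F^{(w-2)/2})\circ\det$, where $\chi$ runs over the Hecke characters of finite order that are trivial on $\det K$. Otherwise put $B_\kappa=0$. The double coset $U_\p$ consists of $p^{d_\p}$ cosets, so its eigenvalues on $B_\kappa$ have valuation
\begin{equation}\label{E:Bslope}
d_\p+d_\p\tfrac{w-2}2=m_\p(\kappa)+d_\p.
\end{equation}

\section{Traces on Overconvergent Hilbert Modular Forms}\label{Sec:oc}

In this section $\kappa$ is an arbitrary multiweight. We show that traces in weight $\kappa$ are limits of classical traces in the weights $\kappa+t_m$, where
\[
t_m=e\cdot m!.
\]

\subsection{Overconvergent cusp forms}\label{S:oc}
For a rational number $r>0$, let $V_r$ be the locus $|E|\geq p^{-r}$ in the rigid generic fiber of $\bX^\tor$. Put
\[
S^r_\kappa=H^0(V_r,\om^\kappa(-\D)),\qquad S^\dagger_\kappa=\varinjlim_{r\to0}S^r_\kappa .
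\]
The theory of the canonical subgroup supplies two facts, which underlie the statement of Theorem \ref{T:main}; see \cite{KL} and \cite[\S\S5.3--5.4]{GK}.
\begin{itemize}
\item[(a)] For all small $r$, the algebra $\sT$ acts continuously on the Banach space $S^r_\kappa$, compatibly with restriction and with \eqref{E:hecke}. The operator $U_p$ factors through a continuous map $S^r_\kappa\to S^{pr}_\kappa$.
\item[(b)] Evaluation at the canonical subgroup is a $\sT$-equivariant injection $S_\kappa(I)\hookrightarrow S^\dagger_\kappa$. The forms in its image are called \emph{classical}.
\end{itemize}
For $f\in S^\dagger_\kappa$, put $\|f\|=\sup_A|f(A)|$, where $A$ runs over the ordinary points. Consider the increasing sequence of finite free $\cO$-modules
\[
P_{-1}=0,\qquad P_i=E^{-i}S_{\kappa+ie}(K,\cO)\subset S^\dagger_\kappa\quad(i\geq0),
\]
and write $P_{i,L}=P_i\otimes L$.

\begin{lemma}[Katz expansions]\label{L:katz}
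\begin{itemize}
\item[(1)] $P_i$ is the unit ball of $P_{i,L}$ for $\|\cdot\|$. In particular, we may choose decompositions $P_i=P_{i-1}\oplus Q_i$.
\item[(2)] As a topological vector space, $S^r_\kappa$ is the space of series $f=\sum_{i\geq0}f_i$ with $f_i\in Q_i\otimes L$ and $p^{ri}\|f_i\|\to0$, normed by $\sup_ip^{ri}\|f_i\|$. Moreover, $\|f\|=\sup_i\|f_i\|$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) An element of $S_{\kappa+ie}(K,\cO)$ that is not divisible by a uniformizer has nonzero restriction to the special fiber of $\bX^\tor$. That fiber is reduced, and the reductions of the ordinary points are dense in it. So the element has norm $1$ at some ordinary point.

(2) After a finite extension of $L$, choose $a\in\cO$ with $\val(a)=r$. Let $x_0,\dots,x_s$ be sections of $\mathcal L$ that embed $\bX^*$ in projective space over $\cO$, and put $\mathcal F=\rho_*(\om^\kappa(-\D))$. By the projection formula,
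\[
\bigoplus_{i\geq0}S_{\kappa+ie}(K,\cO)=\bigoplus_{i\geq0}H^0(\bX^*,\mathcal F\otimes\mathcal L^i),
\]
and this is a finitely generated graded $\cO[x_0,\dots,x_s]$-module. The sections of $\mathcal F$ on the affine variety $W=\{E\neq0\}\subset\bX^*_L$ form the module $M=\bigcup_iP_{i,L}$.

We have $\max_j|x_j|=1$ at every rigid point. Hence $V_r$ is the preimage of the affinoid domain of $W^{\mathrm{an}}$ defined by $|ax_j/E|\leq1$ for all $j$. Since $\rho$ is proper, $S^r_\kappa$ is the space of sections of $\mathcal F^{\mathrm{an}}$ on this domain. It is therefore the completion of $M$ with respect to any finitely generated $\cO[ax_0/E,\dots,ax_s/E]$-submodule that spans $M$ over $L$. One such submodule is
\[
\sum_{i\geq0}a^iP_i=\bigoplus_{i\geq0}a^iQ_i .
\]
This gives the description of $S^r_\kappa$. The last formula holds for finite sums by (1), and in general by continuity.
\end{proof}

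\subsection{Traces}\label{S:traces}
We use the following results of Serre \cite{serre} on a compact operator of a $p$-adic Banach space with an orthonormal basis. Its trace is the sum of its diagonal matrix entries. Its nonzero eigenvalues in $\Qpb$ have finite-dimensional generalized eigenspaces, and they are the reciprocal zeros, with multiplicity, of its Fredholm determinant. This determinant is entire, so the eigenvalues tend to $0$ and their sum is the trace.

Fix a small $r$. By Lemma \ref{L:katz}, the restriction $S^{pr}_\kappa\to S^r_\kappa$ is compact. Hence every $\Phi\in U_p\sT$ is compact on $S^r_\kappa$. Let $\pr_i\colon S^\dagger_\kappa\to P_{i,L}$ be the truncation $\sum_jf_j\mapsto\sum_{j\leq i}f_j$, which does not increase $\|\cdot\|$. The trace of $\Phi$ on $S^r_\kappa$ is
\begin{equation}\label{E:trunc}
\Tr(\Phi\mid S^\dagger_\kappa):=\lim_{i\to\infty}\Tr(\pr_i\circ\Phi\mid P_{i,L}).
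\end{equation}

For $\mu\neq0$, repeated use of \ref{S:oc}(a) shows that $S^\dagger_\kappa[\mu]\subset S^r_\kappa\otimes\Qpb$. So this space has finite dimension. For $\Phi\in\sT$ and $j\geq1$, we have
\begin{equation}\label{E:spectral}
\Tr(\Phi U_p^j\mid S^\dagger_\kappa)=\sum_{\mu\neq0}\Tr(\Phi\mid S^\dagger_\kappa[\mu])\,\mu^j .
\end{equation}
Indeed, $U_p$ preserves each generalized eigenspace of $\Phi U_p^j$ with nonzero eigenvalue, and is invertible on it. Thus both sides are the sum of the nonzero eigenvalues of $\Phi U_p^j$. The coefficients $\Tr(\Phi\mid S^\dagger_\kappa[\mu])$ are bounded by the norm of $\Phi$ on $S^r_\kappa$.

\begin{lemma}\label{L:isogeny}
Let $\varphi\colon A\to A'$ occur in \eqref{E:hecke}, and put $c_\varphi=\varphi^*E(A')/E(A)$.
\begin{itemize}
\item[(1)] The norm of $\varphi^*$ on $\om^\kappa$ is bounded by a constant $C\geq1$ depending only on $\kappa$.
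\item[(2)] If $\varphi$ is the quotient by some $C_\p$, then $c_\varphi\equiv0\pmod p$. In every other case, $\varphi^*$ is an isometry on $\det\om$ and $c_\varphi\equiv1\pmod p$.
\end{itemize}
In particular, $h$ and $U_\p$ have norm at most $C$ on $(S^\dagger_{\kappa+t},\|\cdot\|)$ for every $t\in\Z$.
\end{lemma}

\begin{proof}
A prime-to-$p$ quasi-isogeny induces isometries. Any other $\varphi$ is a factor of multiplication by $p$, so it scales the norms on $\om_\tau$ and $\wedge^2\mathcal H^1_\tau$ by numbers in $[p^{-2},1]$. This proves (1).

On the $\p$-part of the formal group of $A$, the quotient by $C_\p$ is multiplication by $p$ up to an isomorphism. Hence $p$ divides $c_\varphi$ in this case. In the other cases $\varphi$ is \'etale or prime to $p$, so $\varphi^*$ is an isomorphism on $\om$. Modulo $p$ it commutes with Verschiebung, and therefore it preserves the Hasse invariant. This proves (2). The last assertion follows from \eqref{E:hecke}.
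\end{proof}

\begin{prop}\label{P:limit}
For all $h$ and $\bn$, we have
\[
\Tr(hU^\bn\mid S^\dagger_\kappa)
=\lim_{m\to\infty}\Tr\big(hT^\bn\mid S_{\kappa+t_m}(K)\big)
=\lim_{m\to\infty}\Tr\big(hU^\bn\mid S_{\kappa+t_m}(I)\big).
\]
\end{prop}

\begin{proof}
The dimensions of the classical spaces grow with $m$. This is harmless, because a $p$-adic trace is bounded by the norm of the operator in any dimension.

We begin with the first equality. For $R=h$ or $U_\p$, let $R^{\mathrm{cl}}$ be $h$ or $T_\p$ respectively, acting on $S_{\kappa+ie}(K)$. Transport it to the endomorphism $R_if=E^{-i}R^{\mathrm{cl}}(E^if)$ of $P_{i,L}$. By \eqref{E:hecke},
\[
(R_if)(A)=\sum_\varphi c_\varphi^i\,\varphi^*f(A'),
\]
where $\varphi$ runs over the index set of $R^{\mathrm{cl}}$. By Lemma \ref{L:isogeny}, the $\varphi$ that also occur in $R$ satisfy $|c_\varphi^i-1|\leq|i|$. The remaining one, if there is one, satisfies $|c_\varphi^i|\leq p^{-i}\leq|i|$. Therefore
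\[
\|R_if\|\leq C\|f\|,\qquad\|Rf-R_if\|\leq C\,|i|\,\|f\|\qquad(f\in P_{i,L}).
\]
Write $\Phi=hU^\bn$ as a product of $s=1+\sum n_\p$ such operators $R$, and let $\Phi_i$ be the product of the corresponding $R_i$. Replacing the factors one at a time, starting from the right, gives
\[
\|\Phi f-\Phi_if\|\leq C^s|i|\,\|f\|\qquad(f\in P_{i,L}).
\]
So the endomorphism $\pr_i\circ\Phi-\Phi_i=\pr_i\circ(\Phi-\Phi_i)$ of $P_{i,L}$ has norm at most $C^s|i|$. Taking traces,
\[
\big|\Tr(\pr_i\circ\Phi\mid P_{i,L})-\Tr\big(hT^\bn\mid S_{\kappa+ie}(K)\big)\big|\leq C^s|i|.
\]
Now take $i=m!$ and apply \eqref{E:trunc}.

For the second equality, let $t$ be large. By \eqref{E:decomp},
\[
\Tr\big(hU^\bn\mid S_{\kappa+t}(I)\big)-\Tr\big(hT^\bn\mid S_{\kappa+t}(K)\big)
=\sum_\pi\Tr\big(h\mid(\pi^{\infty,p})^{K^p}\big)\Big(\prod_\p a_\p-\prod_\p b_\p\Big).
\]
Here $\pi$ runs over the representations contributing to $S_{\kappa+t}(I)$. In the two cases of Subsection \ref{S:automorphic}, with $n=n_\p$, we have
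\[
\begin{array}{llll}
\text{(i)}&a_\p=\alpha^n+\beta^n,&b_\p=(\alpha+\beta)^n,&\val(\alpha\beta)=d_\p(w+t-1);\\[2pt]
\text{(ii)}&a_\p=\alpha^n,&b_\p=0,&\val(\alpha^2)=d_\p(w+t-2).
\end{array}
\]
By \ref{S:oc}(b) and Lemma \ref{L:isogeny}, the eigenvalues of $h$ and $U_\p$ on $S_{\kappa+t}(I)$ have absolute value at most $C$. So the traces of $h$, the $a_\p$ and the $b_\p$ are bounded independently of $\pi$ and $t$. In case (i), $a_\p-b_\p$ is $\alpha\beta$ times a fixed integral polynomial in $\alpha,\beta$. In both cases, then, $a_\p-b_\p\to0$ uniformly in $\pi$ as $t\to\infty$. Hence the sum over $\pi$ tends to $0$.
\end{proof}

\section{The Eichler--Selberg Trace Formula}\label{Sec:selberg}

In this section we work over $\C$, and make explicit how the classical trace of $hU^\bn$ depends on the weight. We write $\bar G=\PGL_2$.

\subsection{Two results from harmonic analysis}\label{S:harmonic}
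The first is the simple form of the Selberg trace formula \cite[\S\S6--7]{GJ}. Let $\epsilon$ be a unitary Hecke character. Let $\phi=\bigotimes_v\phi_v$ be a smooth function on $\GL_2(\A_F)$ that is compactly supported modulo the center, transforms under the center by $\epsilon^{-1}$, and is finite under a maximal compact subgroup. Assume that, at two places $v$, the orbital integrals of $\phi_v$ vanish at all regular split elements. Then
\begin{equation}\label{E:simple}
\sum_\pi\Tr\pi(\phi)=\mathrm{vol}\big(\bar G(F)\backslash\bar G(\A_F)\big)\,\phi(1)
+\sum_\delta\int_{\bar G(F)_\delta\backslash\bar G(\A_F)}\phi(x^{-1}\delta x)\,dx .
\end{equation}
Here $\pi$ runs over the cuspidal and the one-dimensional automorphic representations with central character $\epsilon$. On the right, $\delta$ runs over the conjugacy classes in $\bar G(F)$ of matrices with irreducible characteristic polynomial, and $\bar G(F)_\delta$ is the centralizer.

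The second is the existence of pseudo-coefficients \cite{CD}, \cite[\S\S3--5]{arthur}. For $k\geq2$ there is a test function $\phi_k$ on $\GL_2(\R)$, transforming under the center by $\sgn^k$, with the following properties.
\begin{itemize}
\item Its trace is $1$ on $\mathcal D_k$. If $k=2$, its trace is $-1$ on the characters $1$ and $\sgn\circ\det$. Its trace is $0$ on every other irreducible unitary representation with central character $\sgn^k$.
\item Its regular split orbital integrals vanish. If $\gamma$ has non-real eigenvalues $u,v$, then
\begin{equation}\label{E:orbital}
\int_{\bar G(\R)}\phi_k(x^{-1}\gamma^{-1}x)\,dx=-(uv)^{\frac{2-k}2}\,\frac{u^{k-1}-v^{k-1}}{u-v},
\end{equation}
which is the value at $\gamma$ of the character of $\mathcal D_k$.
\end{itemize}

\begin{prop}\label{P:selberg}
Given $h$ and $\bn$, there are a finite set $\Gamma\subset\GL_2(F)$ and integers $\nu(\gamma)$, $\gamma\in\Gamma$, with the following properties.
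\begin{itemize}
\item[(1)] For $\gamma\in\Gamma$ and $\tau\in\Sigma_{\infty/\p}$, the eigenvalues $u_\tau,v_\tau$ of $\tau(\gamma)$ can be ordered so that $\val(u_\tau)=0$ and $\val(v_\tau)=n_\p$.
\item[(2)] For every multiweight $\kappa$ with all $k_\tau\geq2$,
\[
\Tr\big(hU^\bn\mid S_\kappa(I)\big)+(-1)^g\Tr(hU^\bn\mid B_\kappa)=\sum_{\gamma\in\Gamma}\nu(\gamma)\chi_\kappa(\gamma),
\]
where
\[
\chi_\kappa(\gamma)=\prod_\tau(u_\tau v_\tau)^{\frac{w-k_\tau}2}\,\frac{u_\tau^{k_\tau-1}-v_\tau^{k_\tau-1}}{u_\tau-v_\tau}.
\]
\end{itemize}
\end{prop}

\begin{proof}
Let $\Omega\subset\GL_2(\A_F^\infty)$ be the $I$-double coset defining $hU^\bn$. Call $\gamma\in\GL_2(F)$ \emph{relevant} if $\gamma^{-1}$ is conjugate in $\GL_2(\A_F^\infty)$ to an element of $\Omega$. At $\p$, such a $\gamma$ is conjugate to an element of $\Iw_\p\diag(1,p^{n_\p})\Iw_\p$. Modulo $p$ this element is $\left(\begin{smallmatrix}a&b\\0&0\end{smallmatrix}\right)$ with $a\neq0$. So the trace of $\gamma$ is a unit at $\p$, while its determinant has valuation $n_\p$. Thus (1) holds for every relevant $\gamma$. In particular $\gamma$ is not central. Since its trace is nonzero, it is not conjugate to $z\gamma$ for any scalar $z\neq1$.

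Let $\Gamma$ be a set of representatives, up to $\GL_2(F)$-conjugacy and multiplication by $\Lambda$, of the relevant $\gamma$ for which $F(\gamma)$ is a CM field. This set is finite. Indeed, $\det\gamma$ generates a fixed ideal, so it takes finitely many values modulo $\Lambda^2$. The trace lies in a fixed fractional ideal, and $4\det\gamma-(\Tr\gamma)^2$ is totally positive.

For $\gamma\in\Gamma$, the group $F(\gamma)^\times/\Lambda$ acts freely on $\GL_2(\A_F^\infty)/I$. To see this, note that an element $a\in F(\gamma)^\times\cap xIx^{-1}$ is a unit congruent to $1$ modulo $N$. Then $a/\bar a$ is a root of unity congruent to $1$ modulo $N\geq3$, so $a=\bar a$ and $a\in\Lambda$. We put
\[
\nu(\gamma)=(-1)^g\,\#\big\{x\in F(\gamma)^\times\backslash\GL_2(\A_F^\infty)/I:\ x^{-1}\gamma^{-1}x\in\Omega\big\}.
\]
Let $I_Z=I\cap\A_F^{\infty,\times}$ and $H=[\A_F^{\infty,\times}:F^\times I_Z]$. Give volume $1$ to $I$ and $I_Z$, and use the quotient measure on $\bar G(\A_F^\infty)$. By freeness,
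\begin{equation}\label{E:count}
H\int_{(F(\gamma)^\times/F^\times)\backslash\bar G(\A_F^\infty)}\mathbf 1_\Omega(x^{-1}\gamma^{-1}x)\,dx=(-1)^g\nu(\gamma).
\end{equation}
The left side is an elliptic orbital integral, so $\nu(\gamma)$ is finite. Neither $\Gamma$ nor $\nu$ involves the weight.

To prove (2), put $\phi=\bigotimes_\tau\phi_{k_\tau}\otimes\big(\mathbf 1_\Omega\,|\det|_F^{(w-2)/2}\big)$. There are exactly $H$ Hecke characters $\epsilon$ that are trivial on $I_Z$ and equal to $\sgn^w$ at each real place, because the elements of $\Lambda$ have norm $1$. For each of them, set
\[
\phi^\epsilon(y)=\sum_{z\in\A_F^{\infty,\times}/I_Z}\epsilon(z)\phi(zy).
\]
Orthogonality of characters gives
\[
\sum_\epsilon\phi^\epsilon(y)=H\sum_{z\in F^\times/\Lambda}\phi(zy).
\]
As $F$ has at least two real places, \eqref{E:simple} applies to each $\phi^\epsilon$. We add the $H$ resulting identities.

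After twisting the representations by $|\det|_F^{(w-2)/2}$, the spectral side is the left side of (2). On the geometric side, the central term vanishes because no scalar is relevant. The sums over $\delta$ and $z$ combine into a sum over the conjugacy classes of relevant elliptic elements $\gamma=(z\delta)^{-1}$ modulo $\Lambda$, and the centralizer of $\delta$ is $F(\gamma)^\times/F^\times$. The term of $\gamma$ vanishes if $\gamma$ is split at some real place. For $\gamma\in\Gamma$, it is the product of three factors: the quantity \eqref{E:count}, the number $N_{F/\Q}(\det\gamma)^{(w-2)/2}$, and the product of the $g$ integrals \eqref{E:orbital}. This equals $\nu(\gamma)\chi_\kappa(\gamma)$.
\end{proof}

\section{Comparison of Traces and Classicality}\label{Sec:class}

We now pass to the limit in Proposition \ref{P:selberg}, and deduce the two theorems of the introduction.

\begin{theorem}[Overconvergent trace formula]\label{T:koike}
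Let $\Gamma$ and $\nu$ be attached to $h$ and $\bn$ as in Proposition \ref{P:selberg}. For every multiweight $\kappa$,
\[
\Tr(hU^\bn\mid S^\dagger_\kappa)=\sum_{\gamma\in\Gamma}\nu(\gamma)\psi_\kappa(\gamma),
\qquad\text{where}\quad
\psi_\kappa(\gamma)=\prod_\tau(u_\tau v_\tau)^{\frac{w-k_\tau}2}\,\frac{u_\tau^{k_\tau-1}}{u_\tau-v_\tau}.
\]
\end{theorem}

\begin{proof}
Each $u_\tau$ is a unit in a finite extension of $\Q_p$, so $u_\tau^{t_m}\to1$. Also $v_\tau^{t_m}\to0$. Hence $\chi_{\kappa+t_m}(\gamma)\to\psi_\kappa(\gamma)$. Since $B_{\kappa+t_m}=0$ for large $m$, the theorem follows from Propositions \ref{P:limit} and \ref{P:selberg}.
\end{proof}

The next lemma lets us pass from traces to eigenvalues.

\begin{lemma}\label{L:exp}
Let $(\mu_i)$ be a finite family, or a sequence tending to $0$, of distinct elements of $\Qpb^\times$. Let $(a_i)$ be a bounded family in $\Qpb$, and let $b\geq0$. If $|\sum_ia_i\mu_i^j|\leq b^j$ for all $j\geq1$, then $a_i=0$ whenever $|\mu_i|>b$.
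\end{lemma}

\begin{proof}
Let $b'>b$. The terms with $|\mu_i|\leq b'$ contribute $O(b'^j)$ to the sum, and therefore so do the finitely many others. Hence the Taylor series of the rational function
\[
\sum_{|\mu_i|>b'}\frac{a_i}{1-\mu_iz}
\]
converges for $|z|<1/b'$. This function can have no pole in that disc, so all of its numerators vanish.
\end{proof}

\begin{cor}\label{C:slopes}
Let $\kappa$ be any multiweight, and let $(\lambda_\p)_\p$ be a system of nonzero simultaneous eigenvalues of the $U_\p$ on $S^\dagger_\kappa\otimes\Qpb$. Then $\val(\lambda_\p)\geq m_\p(\kappa)$ for every $\p$.
\end{cor}

\begin{proof}
Both $u_\tau$ and $u_\tau-v_\tau$ are units. So each $\psi_\kappa(\gamma)$ in Theorem \ref{T:koike} has valuation $\sum_\p n_\p m_\p(\kappa)$. The $\nu(\gamma)$ are integers. Applying the theorem with $h=1$ and $j\bn$ in place of $\bn$, we get
\[
\val\Tr\big((U^\bn)^j\mid S^\dagger_\kappa\big)\geq j\sum_\p n_\p m_\p(\kappa)\qquad(j\geq1).
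\]
Apply Lemma \ref{L:exp} to the nonzero eigenvalues of $U^\bn$, with their multiplicities as coefficients. It gives
\[
\sum_\p n_\p\val(\lambda_\p)\geq\sum_\p n_\p m_\p(\kappa).
\]
Now let one $n_\p$ tend to infinity while the others stay equal to $1$.
\end{proof}

\subsection{Proof of Theorem \ref{T:identity}}\label{S:proof2}
Changing $k$ to $2-k$ turns $(uv)^{(w-k)/2}u^{k-1}$ into $(uv)^{(w-k)/2}v^{k-1}$. Expanding the product that defines $\chi_\kappa$ therefore gives Weyl's character formula
\[
\chi_\kappa(\gamma)=\sum_{J\subseteq\Sigma_\infty}(-1)^{\#J}\psi_{\kappa^J}(\gamma).
\]
By Proposition \ref{P:selberg} and Theorem \ref{T:koike}, the equality
\begin{equation}\label{E:alternating}
\sum_J(-1)^{\#J}\Tr(\Psi\mid S^\dagger_{\kappa^J})=\Tr\big(\Psi\mid S_\kappa(I)\big)+(-1)^g\Tr(\Psi\mid B_\kappa)
\end{equation}
holds for $\Psi=hU^\bn$. By linearity it holds for all $\Psi\in U_p\sT$.

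Fix $\Phi\in\sT$, and let $a_\mu$ be its trace on the difference of the two sides in Theorem \ref{T:identity}. By \eqref{E:spectral} and \eqref{E:alternating} with $\Psi=\Phi U_p^j$, we have $\sum_\mu a_\mu\mu^j=0$ for all $j\geq1$. Lemma \ref{L:exp} with $b=0$ shows that every $a_\mu$ vanishes. In characteristic zero, a virtual finite-dimensional module on which all traces vanish is zero. \qed

\subsection{Proof of Theorem \ref{T:main}}\label{S:proof1}
Let $\lambda=(\lambda_\p)_\p$ satisfy the slope condition. For a $\sT$-module $M$, let $M_\lambda$ be the simultaneous generalized eigenspace of the $U_\p$ over $\Qpb$. It lies in $M[\mu]$ for $\mu=\prod_\p\lambda_\p\neq0$. The function $M\mapsto\dim M_\lambda$ is additive on finite-dimensional modules, so Theorem \ref{T:identity} gives
\[
\sum_J(-1)^{\#J}\dim(S^\dagger_{\kappa^J})_\lambda=\dim S_\kappa(I)_\lambda+(-1)^g\dim(B_\kappa)_\lambda .
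\]
If $J\neq\emptyset$, choose $\p$ such that $J$ meets $\Sigma_{\infty/\p}$. Then
\[
m_\p(\kappa^J)=m_\p(\kappa)+\sum_{\tau\in J\cap\Sigma_{\infty/\p}}(k_\tau-1)>\val(\lambda_\p),
\]
and $(S^\dagger_{\kappa^J})_\lambda=0$ by Corollary \ref{C:slopes}. If $B_\kappa\neq0$, the slope condition says that $\val(\lambda_\p)<m_\p(\kappa)+1$, and $(B_\kappa)_\lambda=0$ by \eqref{E:Bslope}. We are left with
\[
\dim(S^\dagger_\kappa)_\lambda=\dim S_\kappa(I)_\lambda .
\]
So the injection $S_\kappa(I)_\lambda\hookrightarrow(S^\dagger_\kappa)_\lambda$ of \ref{S:oc}(b) is bijective. This proves the theorem when $K^p$ is sufficiently small.

For general $K^p$, such as $K_1(\mathfrak N)^p$, choose a sufficiently small open normal subgroup $K'^p$. The classical and the overconvergent forms of tame level $K^p$ are the $K^p/K'^p$-invariants among those of tame level $K'^p$. The bijection just obtained at level $K'^p$ is equivariant for this finite group, and taking invariants completes the proof. \qed

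\end{document}
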